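\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[Growth in a sector and holonomic solutions]{Growth in a sector and
holonomic solutions of linear differential equations with exponential
polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
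\begin{abstract}
For a linear differential equation of any order with exponential polynomial
coefficients, we prove that a solution which is holomorphic and of
exponential type in a sector of opening greater than \(\pi\) also satisfies
a linear differential equation with polynomial coefficients. More generally,
a bound \(\exp(C|z|^q)\) in a sector of opening greater than \(\pi/q\) allows
all exponentials of order at least \(q\) to be removed from the equation.
The opening is best possible. The proof combines a Wronskian estimate for
the width of a linear relation with a criterion of Fuchs type. We deduce that
if the multipliers of the coefficients are constant, then every entire
solution of finite order is an exponential sum. This was known for rational
frequencies. For \(f''+Af'+Bf=0\) with \(A\) or \(B\) transcendental, we show
that a nonzero solution of finite order is an exponential polynomial exactly
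when the exponent of convergence of its zeros is at most the larger of the
orders of \(A\) and \(B\).
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By an \emph{exponential polynomial} we mean a finite sum
\[
 \sum_j P_j(z)e^{Q_j(z)}
\]
whose \emph{multipliers} \(P_j\) are nonzero polynomials and whose
\emph{exponents} \(Q_j\) are distinct polynomials vanishing at the origin.
This representation is unique. The order of the sum is the largest degree of
an exponent, and polynomials have order zero. When the order is at most one,
we speak of an \emph{exponential sum} with \emph{frequencies} \(Q_j'(0)\).
A function is \emph{holonomic} if it satisfies a nontrivial linear
differential equation with polynomial coefficients. For an entire function
\(f\), we write \(\rho(f)\) for its order and \(\lambda(f)\) for the exponent
of convergence of its zeros.

We study the equation
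\begin{equation}\label{eq:general}
 A_nf^{(n)}+\dots+A_1f'+A_0f=0,\qquad A_n\not\equiv0,
\end{equation}
whose coefficients are exponential polynomials. It is \emph{monic} if
\(A_n=1\). By a theorem of Frei \cite{frei-growth}, a monic equation with a
transcendental coefficient has solutions of infinite order. The basic problem
is to describe the exceptional solutions that grow more slowly. Both kinds
occur for Frei's equation \cite{frei}
\begin{equation}\label{eq:frei}
 f''+e^{-z}f'-f=0,
\end{equation}
which is solved by \(1+e^z\) and by \(\exp(z+e^{-z})\).

Wittich \cite{wittich} showed that the finite order solutions of a monic
second-order equation are exponential sums when the coefficients are
polynomials in \(e^z\). Li, Wang and Wen \cite{lww} obtained the same
conclusion for monic equations of any order whose coefficients are
exponential sums with constant multipliers and rational frequencies.
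Such coefficients become rational functions of a new variable \(e^{z/N}\).
No substitution of this kind is available if the frequencies are
incommensurable or the multipliers are nonconstant.

For general monic equations \eqref{eq:general}, Li \cite{li-crg} proved that
each transcendental solution of finite order has rational order and
completely regular growth, which settled \cite[Problem~5]{survey}. The
structure theorems of Wen, Gundersen and Heittokangas \cite{wgh},
Heittokangas et al.\ \cite{dual} and Li \cite{li-torus} are much more
precise, but they start from a solution that is already known to be an
exponential polynomial.

Our main result derives algebraic structure from a growth bound alone, and
the bound is needed only in a \emph{sector}
\begin{equation}\label{eq:sector}
 \Sigma=\{z:|z|>r_0,\ \alpha<\arg z<\beta\},\qquad r_0\ge1,
\end{equation}
of \emph{opening} \(\beta-\alpha\le2\pi\).

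\begin{theorem}\label{thm:main}
Let \(q\ge1\) be an integer. Let \(f\) be a solution of \eqref{eq:general}
that is holomorphic in a sector of opening greater than \(\pi/q\) and
satisfies \(|f(z)|\le\exp(C|z|^q)\) there. Then \(f\) solves an equation of
the form \eqref{eq:general}, possibly with a different \(n\), whose
coefficients are exponential polynomials of order less than \(q\). If the
given equation is monic, the new one can be chosen monic.

In particular, a solution that is holomorphic and of exponential type in a
sector of opening greater than \(\pi\) is holonomic.
\end{theorem}

The opening cannot be reduced to \(\pi/q\). For instance, the solution
\(\exp(z+e^{-z})\) of \eqref{eq:frei} has exponential type in the right
half-plane and is not holonomic. Nor can the growth bound be relaxed to
\(\exp(C|z|^{2q})\). The entire function \(\sin(\pi z^2)/\sin(\pi z)\) has
order two and solves an equation \eqref{eq:general} with \(n=1\), yet it is
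not holonomic. Section~\ref{subsec:examples} verifies examples of both kinds
for every \(q\).

For solutions of finite order, the growth bound can be replaced by a
condition on the zeros or on the equation.

\begin{corollary}\label{cor:finite}
Let \(f\not\equiv0\) be an entire solution of \eqref{eq:general} of finite
order, and let \(q\ge1\) be an integer. Suppose that \(\lambda(f)\le q\), or
that all multipliers of the \(A_j\) have degree less than \(q\). Then the
conclusion of Theorem~\ref{thm:main} holds. In particular, \(f\) is holonomic
if \(\lambda(f)\le1\).
\end{corollary}

For constant multipliers we obtain a complete description, with no
restriction on the exponents.

\begin{theorem}\label{thm:constant}
If all multipliers of the \(A_j\) are constant, then every entire solution of
\eqref{eq:general} of finite order is an exponential sum. These solutions lie
in a finite-dimensional space of exponential sums that can be read off from
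the equation.
\end{theorem}

Their existence is therefore decided by a finite system of linear equations.
Theorem~\ref{thm:constant} extends the description of finite order solutions
in \cite{wittich,lww}. Its non-monic case is modelled on Ritt's theorem that
an entire quotient of exponential sums with constant multipliers is again
such a sum \cite{ritt-zeros}.

For the equation
\begin{equation}\label{eq:second}
 f''+Af'+Bf=0,
\end{equation}
we can prove the hypothesis from which \cite{wgh,dual,li-torus} start.

\begin{theorem}\label{thm:second}
Let \(A\) and \(B\) be exponential polynomials with
\(q=\max\{\rho(A),\rho(B)\}\ge1\), and let \(f\not\equiv0\) be a solution of
\eqref{eq:second} of finite order. Then \(f\) is an exponential polynomial if
and only if \(\lambda(f)\le q\). If all multipliers of \(A\) and \(B\) have
degree less than \(q\), then \(f\) is always an exponential polynomial.
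\end{theorem}

The statement does not extend to third-order equations. The function
\(\int_0^ze^{t^2}\,dt\) has order two, is not an exponential polynomial, and
solves
\[
 f'''+\bigl(e^{z^2}-2z\bigr)f''-\bigl(2+2ze^{z^2}\bigr)f'=0 .
\]
Combining Theorem~\ref{thm:second} with the results of \cite{li-torus} gives
the following.

\begin{corollary}\label{cor:dual}
Let \(A\), \(B\) and \(q\) be as in Theorem~\ref{thm:second}. No nonzero
solution of \eqref{eq:second} of finite order has \(1<\lambda(f)\le q\). If
\(q\ge2\), \(B\not\equiv0\) and \(\rho(B)<\rho(A)\), then every nonzero
solution of finite order has \(\lambda(f)>q\). If in addition all multipliers
of \(A\) and \(B\) have degree less than \(q\), then every nonzero solution
has infinite order.
\end{corollary}

One case remains outside our method. Multipliers of large degree may leave
room for a finite order solution with \(\lambda(f)\) greater than the order
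of every coefficient. We do not know whether a monic equation can have such a
solution that is not holonomic. Langley \cite{langley} excluded finite order
solutions of \(f''+e^{-z}f'+P(z)f=0\) for nonconstant polynomials \(P\), and
his theorem does not follow from ours.

The proof uses a Wronskian in the manner of Cartan \cite{cartan}. Applying
such an estimate to many monomial multiples of a few given functions is an
idea of Corvaja and Zannier \cite{cz} in Diophantine approximation. Guo
\cite{guo} and Levin and Wang \cite{lw} adapted it to quotients and common
zeros of entire functions. We treat nonconstant multipliers by a device of
Steinmetz \cite{steinmetz}. Sectors of opening greater than \(\pi\) already
appear in Ritt's work on algebraic functions of exponentials
\cite{ritt-algebraic}. The new step is a bound for linear relations that is
uniform over all derivatives of a solution.

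Section~\ref{sec:width} proves this bound, and Section~\ref{sec:descent}
deduces Theorem~\ref{thm:main}. Corollary~\ref{cor:finite} and
Theorem~\ref{thm:constant} are proved in Section~\ref{sec:finite}.
Section~\ref{sec:second} treats equation \eqref{eq:second}.

\section{The width of a linear relation}\label{sec:width}

Throughout this section we fix an integer \(q\ge1\), a sector
\eqref{eq:sector} of opening greater than \(\pi/q\), and a finitely generated
additive subgroup \(\Gamma\) of \(\C\). We write
\[
 X^\gamma=e^{\gamma z^q},\qquad\gamma\in\Gamma .
\]
Our aim is to show that the \(\gamma\) occurring in a linear relation between
functions of bounded type cannot be far apart.

\subsection{Growth along a line}
For \(\tau\ge0\), let \(\E_\tau\) be the space of functions \(F\) holomorphic
in \(\Sigma\) such that
\[
 \log|F(z)|\le(\tau+o(1))|z|^q\qquad(z\to\infty)
\]
uniformly in each closed subsector. By Cauchy's estimate on disks of radius
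one, \(\E_\tau\) is closed under differentiation. Also
\(\E_\tau\E_{\tau'}\subset\E_{\tau+\tau'}\), so \(\E_0\) is a ring. It
contains the exponential polynomials of order less than \(q\).

Choose \(\theta\) with \(\alpha<\theta<\theta+\pi/q<\beta\) such that the
homomorphism
\[
 v\colon\Gamma\to\R,\qquad v(\gamma)=\re\bigl(\gamma e^{iq\theta}\bigr),
\]
is injective. This requirement excludes only countably many \(\theta\). The
variable \(\zeta=(ze^{-i\theta})^q\) maps the angle
\(\theta\le\arg z\le\theta+\pi/q\) onto the closed upper half-plane. Fix
\(\eta>r_0^q\), and regard a function \(W\) holomorphic in \(\Sigma\) as a
function on the half-plane \(\im\zeta\ge\eta\). On its boundary line
\(\zeta=x+i\eta\), put
\[
 h_\pm(W)=\limsup_{x\to\pm\infty}\frac{\log|W|}{|x|}.
\]
On this line \(\log|X^\gamma|=v(\gamma)x+O(1)\) and \(|z|^q\sim|x|\). Hence
\begin{equation}\label{eq:h-monomial}
 h_\pm(X^\gamma F)\le\pm v(\gamma)+\tau,\qquad F\in\E_\tau .
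\end{equation}

\begin{lemma}\label{lem:carlson}
If \(W\not\equiv0\) belongs to some \(\E_\tau\), then \(h_+(W)+h_-(W)\ge0\).
\end{lemma}

\begin{proof}
Carlson's theorem \cite[Sect.~5.8]{titchmarsh} says that a function
holomorphic and of exponential type in a closed half-plane vanishes
identically if it decays exponentially at both ends of the boundary line.
If \(h_+(W)+h_-(W)<0\), there is a real \(c\) with \(h_+(W)+c<0\) and
\(h_-(W)-c<0\). The theorem then applies to \(We^{c\zeta}\).
\end{proof}

This lemma is the only place where the size of the opening matters.

\begin{lemma}\label{lem:independent}
The functions \(X^\gamma\), \(\gamma\in\Gamma\), are linearly independent
over \(\E_0\).
\end{lemma}

\begin{proof}
Suppose that a nonempty finite sum \(\sum a_\gamma X^\gamma\) with nonzero
\(a_\gamma\in\E_0\) vanishes. Let \(\mu\) be the index that maximizes \(v\).
Then \(a_\mu=-\sum_{\gamma\ne\mu}a_\gamma X^{\gamma-\mu}\), so
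\(h_+(a_\mu)<0\) by \eqref{eq:h-monomial}. Since \(h_-(a_\mu)\le0\), this
contradicts Lemma~\ref{lem:carlson}.
\end{proof}

\subsection{Degrees and widths}\label{subsec:degrees}
Let \(S\) be a subring of \(\E_0\) that contains \(\C\) and \(z^{q-1}\) and is
closed under differentiation. Let \(k\) be its field of fractions. In
Theorem~\ref{thm:main}, \(S\) will be the ring of exponential polynomials of
order less than \(q\). In Theorem~\ref{thm:constant} we take \(q=1\) and
\(S=\C\).

Let \(R\) be the ring of finite sums \(P=\sum a_\gamma X^\gamma\) with
\(a_\gamma\in k\), and let \(K\) be its field of fractions. The group
\(\Gamma\) is torsion-free, so it has a finite \(\Z\)-basis, which we fix. By
Lemma~\ref{lem:independent}, \(R\) is a ring of Laurent polynomials over
\(k\). Thus \(R\) is a unique factorization domain, and its units are the
single terms \(aX^\gamma\) with \(a\ne0\). We write
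\(\supp P=\{\gamma:a_\gamma\ne0\}\). The formula
\[
 (aX^\gamma)'=(a'+q\gamma z^{q-1}a)X^\gamma
\]
shows that \(P'\in R\) and \(\supp P'\subset\supp P\).

\smallskip
\noindent\textbf{Degree.}\enspace
Let \(\Gamma^*\) be the real vector space of homomorphisms
\(w\colon\Gamma\to\R\). For \(w\in\Gamma^*\), put
\(\deg_wP=\max_{\supp P}w\), with \(\deg_w0=-\infty\). This degree is additive
on products, so it extends to \(K\). For \(a,b\in K\),
\begin{equation}\label{eq:degree-rules}
 \deg_w(a+b)\le\max\{\deg_wa,\deg_wb\},\qquad \deg_wa'\le\deg_wa .
\end{equation}
The second inequality follows from the quotient rule.

\smallskip
\noindent\textbf{Width.}\enspace
For a nonempty finite set \(E\subset\Gamma\), put
\(\wid E=\max_Ev-\min_Ev\). For nonzero \(P\in R\), put
\[
 \wid P=\wid(\supp P)=\deg_vP+\deg_{-v}P .
\]
The width is additive on products. Since \(v\) is injective, every nonzero
nonunit of \(R\) has positive width.

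\subsection{A Wronskian estimate}

\begin{proposition}\label{prop:width}
Let \(F_0,\dots,F_d\in\E_\tau\) span a space of dimension \(d\ge1\) over
\(K\). Write the linear relation between them as
\[
 P_0F_0+\dots+P_dF_d=0,
\]
where \(P_0,\dots,P_d\in R\) have no common nonunit factor. Then the set
\(E=\bigcup_i\supp P_i\) satisfies
\[
 \wid E\le2d\tau .
\]
\end{proposition}

The bound does not depend on the number of terms in the \(P_i\) or on their
coefficients. It can be attained. For \(q=1\) and \(\theta=0\), the functions
\(F_0=e^{-z}\) and \(F_1=e^z\) lie in \(\E_1\), and their relation
\(e^zF_0-e^{-z}F_1=0\) has width two.

\begin{proof}
For a large integer \(N\), let \(I\subset\Gamma\) be the box of elements whose
coordinates all lie in \([-N,N]\). Put
\[
 I'=\{\gamma\in\Gamma:\gamma+E\subset I\}.
\]
This is also a box, and its side lengths differ from those of \(I\) by
constants. Hence \(\#I'/\#I\to1\) as \(N\to\infty\). Let \(V\) be the
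\(k\)-linear span of the products
\begin{equation}\label{eq:products}
 X^\gamma F_i,\qquad\gamma\in I,\quad0\le i\le d .
\end{equation}

\smallskip
\noindent\textbf{The dimension of \(V\).}\enspace
A \(k\)-linear relation between the products \eqref{eq:products} is a tuple
\((G_0,\dots,G_d)\) of elements of \(R\), supported in \(I\), with
\(\sum G_iF_i=0\). Such a tuple equals \(G\cdot(P_0,\dots,P_d)\) for some
\(G\in K\), and \(G\in R\) because the \(P_i\) are coprime. If \(w\) is a
coordinate function on \(\Gamma\) or its negative, then
\[
 \deg_wG+\max_Ew=\max_i\deg_wG_i\le N .
\]
Thus \(\supp G\subset I'\). Conversely, each \(G\) supported in \(I'\) gives a
relation. Therefore
\begin{equation}\label{eq:dimension}
 m:=\dim_kV=(d+1)\#I-\#I' .
\end{equation}

\smallskip
\noindent\textbf{Two bases.}\enspace
Let \(\mu_+\) and \(\mu_-\) be the points of \(E\) where \(v\) is largest and
smallest. Choose indices \(i_\pm\) with \(\mu_\pm\in\supp P_{i_\pm}\). Let
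\(\mathcal B_\pm\) be the family obtained from \eqref{eq:products} by deleting
\[
 X^{\gamma+\mu_\pm}F_{i_\pm},\qquad\gamma\in I' .
\]
Consider a nonzero relation \(G\cdot(P_0,\dots,P_d)\), and let \(\gamma\)
maximize \(\pm v\) on \(\supp G\). Then
\(\gamma+\mu_\pm\in\supp(GP_{i_\pm})\), so the relation involves a deleted
product. The \(m\) members of \(\mathcal B_\pm\) are therefore independent,
and they form a basis of \(V\).

Let \(\sigma_\pm\in\Gamma\) be the sum of the \(\gamma\) over all members
\(X^\gamma F_i\) of \(\mathcal B_\pm\). Then
\(\sigma_\pm=(d+1)\sum_I\gamma-\sum_{I'}(\gamma+\mu_\pm)\), and so
\begin{equation}\label{eq:gain}
 v(\sigma_+)-v(\sigma_-)=-\#I'\cdot\wid E .
\end{equation}

\smallskip
\noindent\textbf{Passing to constant coefficients.}\enspace
Write \(\mathcal B_+=\{g_1,\dots,g_m\}\) and
\(\mathcal B_-=\{\tilde g_1,\dots,\tilde g_m\}\). Choose \(u\in S\setminus\{0\}\)
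and \(s_{jl}\in S\) with \(u\tilde g_j=\sum_ls_{jl}g_l\). Let \(L_t\subset S\)
be the \(\C\)-linear span of all products of at most \(t\) of the \(s_{jl}\),
including the empty product, and let \(\ell_t=\dim_\C L_t\). The sequence
\(\ell_t\) is nondecreasing and grows at most polynomially. Hence
\(\ell_{t+1}/\ell_t\to1\) along a subsequence.

The complex vector space
\[
 U=L_{t+1}g_1\oplus\dots\oplus L_{t+1}g_m
\]
has dimension \(m\ell_{t+1}\). Let \(W\not\equiv0\) be the Wronskian of a basis
of \(U\). A change of basis multiplies \(W\) by a nonzero constant. If a
function lies in \(X^\gamma\E_\tau\), so do all its derivatives. Suppose
that each member of a basis of \(U\) lies in some \(X^\gamma\E_\tau\), and that
these \(\gamma\) have sum \(\sigma\). Expanding the determinant gives
\begin{equation}\label{eq:wronskian}
 W\in X^\sigma\E_{m\ell_{t+1}\tau}.
\end{equation}

First use the products \(ag_l\), where \(a\) runs through a basis of
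\(L_{t+1}\). Here \(\sigma=\ell_{t+1}\sigma_+\), so \eqref{eq:h-monomial} and
\eqref{eq:wronskian} give
\[
 h_+(W)\le\ell_{t+1}v(\sigma_+)+m\ell_{t+1}\tau .
\]
Next use the products \(au\tilde g_j\), where \(a\) runs through a basis of
\(L_t\). They lie in \(U\) and are linearly independent over \(\C\). Complete
them to a basis with \(m(\ell_{t+1}-\ell_t)\) members of the first basis. With
\(C_N=\max_I|v|\), we obtain
\[
 h_-(W)\le-\ell_tv(\sigma_-)+m(\ell_{t+1}-\ell_t)C_N+m\ell_{t+1}\tau .
\]

By Lemma~\ref{lem:carlson}, the sum of the two right-hand sides is
nonnegative. Divide it by \(\ell_t\) and let \(t\to\infty\) along the chosen
subsequence, keeping \(N\) fixed. This gives
\(v(\sigma_+)-v(\sigma_-)+2m\tau\ge0\). By \eqref{eq:dimension} and
\eqref{eq:gain},
\[
 \wid E\le2\tau\,\frac{(d+1)\#I-\#I'}{\#I'} .
\]
The right-hand side tends to \(2d\tau\) as \(N\to\infty\).
\end{proof}

\section{Removing the highest exponentials}\label{sec:descent}

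We keep the notation of Section~\ref{sec:width}. The following form of
Theorem~\ref{thm:main} allows the multipliers of the \(X^\gamma\) to be
arbitrary functions in \(\E_0\).

\begin{theorem}\label{thm:descent}
If \(f\in\E_\tau\) satisfies a nontrivial linear differential equation with
coefficients in \(K\), then it satisfies one with coefficients in \(S\).
\end{theorem}

We may assume that \(f\not\equiv0\). Let
\begin{equation}\label{eq:minimal}
 f^{(d)}=b_0f+\dots+b_{d-1}f^{(d-1)},\qquad b_i\in K,
\end{equation}
be the equation of least order satisfied by \(f\). Then
\(f,\dots,f^{(d-1)}\) are linearly independent over \(K\), and each derivative
has a unique expansion
\[
 f^{(j)}=\sum_{i=0}^{d-1}c_{j,i}f^{(i)},\qquad c_{j,i}\in K .
\]
The vectors \(c_j=(c_{j,0},\dots,c_{j,d-1})\) are determined by
\(c_0=(1,0,\dots,0)\) and
\begin{equation}\label{eq:recursion}
 c_{j+1,i}=c_{j,i}'+c_{j,i-1}+b_ic_{j,d-1},\qquad c_{j,-1}=0 .
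\end{equation}
We shall show that they span a finite-dimensional space over \(k\).

Both solutions of \eqref{eq:frei} have \(d=1\). For \(f=1+e^z\), we find
\(c_j=e^z/(1+e^z)\) for all \(j\ge1\). For \(f=\exp(z+e^{-z})\), the
coefficient \(c_j\) is a polynomial of degree \(j\) in \(e^{-z}\). The growth
hypothesis rules out the second kind of behavior.

\subsection{A common denominator}

\begin{lemma}\label{lem:denominator}
We have \(\deg_{\pm v}c_{j,i}\le2d\tau\) for all \(i,j\). Moreover, there is a
nonzero \(H\in R\) with \(Hc_{j,i}\in R\) for all \(i,j\).
\end{lemma}

\begin{proof}
Write \(c_{j,i}=P_{j,i}/H_j\), where \(H_j,P_{j,0},\dots,P_{j,d-1}\in R\) have
no common nonunit factor. All derivatives of \(f\) lie in the same space
\(\E_\tau\). Proposition~\ref{prop:width} therefore applies to
\[
 P_{j,0}f+\dots+P_{j,d-1}f^{(d-1)}-H_jf^{(j)}=0 .
\]
It shows that the union of the supports of \(H_j\) and the \(P_{j,i}\) has
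width at most \(2d\tau\), for every \(j\). This gives the bound for
\(\deg_{\pm v}P_{j,i}-\deg_{\pm v}H_j\), and also \(\wid H_j\le2d\tau\).

Since \(b_i=c_{d,i}\), the recursion \eqref{eq:recursion} shows that all
\(c_{j,i}\) lie in \(R[1/H_d]\). Thus every irreducible factor \(p\) of
\(H_j\) divides \(H_d\). Its multiplicity in \(H_j\) is at most
\(2d\tau/\wid p\), because the width is additive and \(\wid p>0\). All the
\(H_j\) therefore divide one fixed power of \(H_d\), which we take for \(H\).
\end{proof}

\subsection{A condition of Fuchs type}
The group \(v(\Gamma)\) may be dense in \(\R\), so a bound on the width does
not leave only finitely many possible supports. We first turn the bound into
a condition on \eqref{eq:minimal} that survives a perturbation of \(v\). The
argument follows the classical proof of the Fuchs criterion
\cite[Ch.~II, Sect.~1]{deligne}.

\begin{lemma}\label{lem:fuchs}
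There is a neighborhood \(\Omega\) of \(\{v,-v\}\) in \(\Gamma^*\) such that
\(\deg_wb_i\le0\) for all \(w\in\Omega\) and all \(i\).
\end{lemma}

\begin{proof}
First let \(w=v\) or \(w=-v\), and suppose that
\[
 \varphi=\max_{0\le i<d}\frac{\deg_wb_i}{d-i}>0 .
\]
Put \(\chi(T)=T^d-\sum_ib_iT^i\). Identify \(c\in K^d\) with the class of
\(\sum_ic_iT^i\) in \(K[T]/(\chi)\), and define
\[
 \|c\|=\max_i(\deg_wc_i+i\varphi).
\]
Then \eqref{eq:recursion} reads \(c_{j+1}=c_j'+Tc_j\), where the prime acts on
the \(d\) coefficients. By \eqref{eq:degree-rules} and the choice of
\(\varphi\),
\[
 \|c'\|\le\|c\|,\qquad\|Tc\|\le\|c\|+\varphi .
\]
Induction gives \(\|c_j\|\le j\varphi\). Let \(t_j\) be the class of \(T^j\).
Since \(c_0=t_0\) and \(c_{j+1}-t_{j+1}=c_j'+T(c_j-t_j)\), a second induction
gives
\begin{equation}\label{eq:difference}
 \|c_j-t_j\|\le(j-1)\varphi .
\end{equation}

Extend the valuation \(-\deg_w\) to an algebraic closure of \(K\). By the
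Newton polygon of \(\chi\), some root \(\xi\) of \(\chi\) has
\(\deg_w\xi=\varphi\). Evaluating \(t_j\) at \(\xi\) gives \(\xi^j\), so
\(\|t_j\|\ge j\varphi\). Together with \eqref{eq:difference}, this shows that
\(\|c_j\|\ge j\varphi\) for all \(j\). But Lemma~\ref{lem:denominator} gives
\(\|c_j\|\le2d\tau+(d-1)\varphi\). This contradiction proves that
\(\deg_{\pm v}b_i\le0\).

Now write a nonzero \(b_i\) as \(P/G\) with \(P,G\in R\). Since \(v\) is
injective, it attains its maxima on \(\supp P\) and \(\supp G\) at unique
points \(\gamma\) and \(\delta\). The same points maximize every \(w\) near
\(v\), so \(\deg_wb_i=w(\gamma-\delta)\) for such \(w\). We have shown that
\(v(\gamma-\delta)\le0\). Thus either \(\gamma=\delta\) or
\(v(\gamma-\delta)<0\), and in both cases \(w(\gamma-\delta)\le0\) for \(w\)
near \(v\). The argument near \(-v\) is the same.
\end{proof}

\begin{lemma}\label{lem:finite}
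Let \(G\in R\) be nonzero, with \(Gc_{j,i}\in R\) for all \(i,j\). Then the
supports of all the \(Gc_{j,i}\) lie in one finite subset of \(\Gamma\).
\end{lemma}

\begin{proof}
For \(w\in\Omega\), Lemma~\ref{lem:fuchs}, \eqref{eq:degree-rules} and
\eqref{eq:recursion} give \(\deg_wc_{j,i}\le0\) by induction on \(j\). Hence
\(w(\gamma)\le\deg_wG\) for every \(\gamma\in\supp(Gc_{j,i})\). Let \(y\) be a
coordinate function on \(\Gamma\) or its negative. Choose \(\varepsilon>0\)
such that \(v+\varepsilon y\) and \(-v+\varepsilon y\) both lie in \(\Omega\).
Adding the two resulting inequalities gives
\[
 2\varepsilon y(\gamma)\le
 \deg_{v+\varepsilon y}G+\deg_{-v+\varepsilon y}G .
\]
The coordinates of \(\gamma\) are thus bounded independently of \(i\) and
\(j\).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Lemmas~\ref{lem:denominator} and~\ref{lem:finite}, the vectors \(Hc_j\) lie
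in a finite-dimensional \(k\)-subspace of \(R^d\). They are therefore linearly
dependent over \(k\), and so are the derivatives \(f^{(j)}\). Clearing
denominators gives an equation with coefficients in \(S\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that \(f\not\equiv0\). Let \(p\) be the largest order of a
coefficient of \eqref{eq:general}, and suppose that \(p\ge q\). The hypotheses
on \(f\) remain true with \(p\) in place of \(q\). It is enough to find an
equation whose coefficients have order less than \(p\), since this step can
be repeated. So we may assume that \(p=q\).

Let \(S\) be the ring of exponential polynomials of order less than \(q\).
Let \(\Gamma\) be generated by the coefficients of \(z^q\) in the exponents of
the \(A_j\). For a subring \(S_0\) of \(S\), write \(S_0[\Gamma]\) for the ring
of finite sums \(\sum a_\gamma X^\gamma\) with \(a_\gamma\in S_0\). Then
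\(A_j\in S[\Gamma]\), and Theorem~\ref{thm:descent} gives the required
equation.

Suppose now that \(A_n=1\). Choose a nonzero \(G\in S[\Gamma]\) such that
\(Gc_j\in S[\Gamma]^d\) for \(j<n\). These vectors and the \(A_j\) involve only
finitely many elements of \(S\). All of them lie in a ring \(S_0\) generated
over \(\C[z]\) by finitely many functions \(e^{\pm Q}\) with \(\deg Q<q\). The
ring \(S_0\) is Noetherian and closed under differentiation.

Differentiating \eqref{eq:general} expresses each \(f^{(j)}\) as a combination
of \(f,\dots,f^{(n-1)}\) with coefficients in \(S_0[\Gamma]\). Hence
\(Gc_j\in S_0[\Gamma]^d\) for every \(j\). By Lemma~\ref{lem:finite}, all these
vectors lie in one finitely generated \(S_0\)-module. The ascending chain
condition shows that some \(Gc_J\) is an \(S_0\)-linear combination of
\(Gc_0,\dots,Gc_{J-1}\). This is a monic equation for \(f\) with coefficients
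in \(S_0\).
\end{proof}

\subsection{Two examples}\label{subsec:examples}
Let \(L\) denote a nonzero linear differential operator whose coefficients are
exponential polynomials of order less than \(q\).

The function \(f=\exp(e^{-z^q})\) is bounded for \(|\arg z|\le\pi/(2q)\) and
solves \(f'+qz^{q-1}e^{-z^q}f=0\). The quotient \(f^{(j)}/f\) is a polynomial
of degree exactly \(j\) in \(e^{-z^q}\), with coefficients in \(\C[z]\).
Lemma~\ref{lem:independent} shows that \(Lf\not\equiv0\). Thus
Theorem~\ref{thm:main} fails for the opening \(\pi/q\).

The function
\[
 f(z)=\frac{\sin(\pi z^{2q})}{\sin(\pi z^q)}
\]
is entire and of finite type of order \(2q\). Like every quotient of
exponential polynomials, it solves an equation \eqref{eq:general} with
\(n=1\). Put \(u_\pm=e^{\pm i\pi z^{2q}}/\sin(\pi z^q)\). Then \(Lu_\pm\) is
\(e^{\pm i\pi z^{2q}}\) times a quotient of exponential polynomials of order at
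most \(q\). If \(Lf=0\), Lemma~\ref{lem:independent} with \(2q\) in place of
\(q\) gives \(Lu_+=0\). The leading coefficient of \(L\) must then vanish at
each pole of \(u_+\). These are the points with \(z^q\in\Z\), and their
exponent of convergence is \(q\). This is impossible for an entire function of
order less than \(q\). So the bound \(\exp(C|z|^{2q})\) does not suffice, even
in the whole plane.

\section{Entire solutions of finite order}\label{sec:finite}

\subsection{From finite order to finite type}
We use the following estimate of Gundersen \cite[Corollary~1]{gundersen}. If
\(f\not\equiv0\) is entire of finite order \(\rho\), and \(\varepsilon>0\), then
for almost every \(\theta\) and all sufficiently large \(r\),
\begin{equation}\label{eq:gundersen}
 \biggl|\frac{f^{(j)}(re^{i\theta})}{f(re^{i\theta})}\biggr|
 \le r^{j(\rho-1+\varepsilon)},\qquad1\le j\le n .
\end{equation}
For polynomials this is immediate. The reduction to a dominant exponent in
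the next proof is the one used in \cite{li-crg}.

\begin{lemma}\label{lem:type}
Let \(f\not\equiv0\) be an entire solution of \eqref{eq:general} of finite
order \(\rho\), and let \(q\ge1\) be an integer. Suppose that \(\rho\le q\), or
that all multipliers of the \(A_j\) have degree less than \(q\). Then
\(\log M(r,f)=O(r^q)\).
\end{lemma}

\begin{proof}
Collect the terms of \eqref{eq:general} with the same exponent:
\[
 \sum_\nu e^{Q_\nu}\sum_{j=0}^na_{\nu,j}f^{(j)}=0 .
\]
The \(a_{\nu,j}\) are polynomials, and for each \(\nu\) they are not all zero.
On every ray \(\arg z=\theta\), with finitely many exceptions, one exponent
\(Q_\nu\) dominates. This means that \(\re(Q_\mu-Q_\nu)\le-cr\) for all
\(\mu\ne\nu\) and large \(r\), with \(c>0\). Fix such a ray on which
\eqref{eq:gundersen} holds with \(\varepsilon=1/(2n)\), and write
\(a_j=a_{\nu,j}\). On this ray,
\begin{equation}\label{eq:dominant}
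 \sum_{j=0}^na_jf^{(j)}=O(e^{-cr/2})f .
\end{equation}

Let \(\delta\) be the maximum of \(\deg a_j+j(q-1)\) over the nonzero \(a_j\),
and let \(m\) be the largest index at which it is attained. If all multipliers
have degree less than \(q\), then \(a_j=0\) for \(j>m\). If \(\rho\le q\), then
\eqref{eq:gundersen} gives \(a_jf^{(j)}/f=O(r^{\delta-1/2})\) for \(j>m\). In
both cases \eqref{eq:dominant} becomes
\[
 \sum_{j=0}^ma_jf^{(j)}=o(r^\delta)f .
\]
The case \(m=0\) is impossible, since then \(\deg a_0=\delta\). Dividing by
\(a_m\) gives
\[
 |f^{(m)}|\le C\sum_{j<m}r^{(m-j)(q-1)}|f^{(j)}| .
\]
The function \(y(r)=\sum_{j<m}r^{-j(q-1)}|f^{(j)}(re^{i\theta})|\) therefore
satisfies \(y'\le C'r^{q-1}y\) for almost every large \(r\). Hence
\(\log|f(re^{i\theta})|\le C_\theta r^q\) for large \(r\).

Choose finitely many of these rays that divide the plane into angles of
opening less than \(\pi/(\rho+q)\). In an angle with bisector \(\theta_0\), the
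function \(f(z)\exp\bigl(-C(ze^{-i\theta_0})^q\bigr)\) is bounded on both sides
if \(C\) is large. By the Phragm\'en--Lindel\"of principle it is bounded
throughout the angle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If the multipliers have degree less than \(q\), apply Lemma~\ref{lem:type} and
Theorem~\ref{thm:main}. If \(\lambda(f)\le q\), Hadamard's theorem gives
\(f=e^Qg\), where \(Q\) is a polynomial and \(\rho(g)\le q\). Multiplication by
\(e^{\pm Q}\) transforms an equation \eqref{eq:general} into another one. It
preserves monic equations and does not increase the largest order of a
coefficient. So we may apply Lemma~\ref{lem:type} and Theorem~\ref{thm:main}
to \(g\) and then return to \(f\).
\end{proof}

\begin{remark}
On each ray, the proof of Lemma~\ref{lem:type} uses the degree bound only for
the multipliers of the dominant exponent. It is therefore enough to have this
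bound throughout a sector of opening greater than \(\pi/q\). For example, let
each \(A_j\) be an arbitrary polynomial plus an exponential sum with constant
multipliers. Suppose that the nonzero frequencies do not all lie on one ray
from the origin. Then the exponent \(0\) dominates only in an angle of opening
less than \(\pi\), and every entire solution of finite order is holonomic.
\end{remark}

\subsection{Constant multipliers}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let \(f\not\equiv0\) be an entire solution of finite order. By
Lemma~\ref{lem:type} it has exponential type. Write \eqref{eq:general} as
\[
 \sum_\nu e^{Q_\nu}G_\nu=0,\qquad
 G_\nu=\sum_\gamma e^{\gamma z}L_{\nu,\gamma}(\partial)f,\qquad
 \partial=\frac{d}{dz},
\]
where the \(Q_\nu\) are distinct polynomials divisible by \(z^2\) and the
\(L_{\nu,\gamma}\) are polynomials over \(\C\). Each \(G_\nu\) has exponential
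type. If the largest degree of a \(Q_\nu\) is \(p\ge2\), then
Lemma~\ref{lem:independent} with \(q=p\) shows that the terms with a given
coefficient of \(z^p\) have sum zero. Descending through the degrees, we find
that every \(G_\nu\) vanishes. Fixing one \(\nu\), we obtain
\begin{equation}\label{eq:constant}
 \sum_{\gamma\in E}e^{\gamma z}L_\gamma(\partial)f=0,
\end{equation}
where \(E\) is finite and nonempty and each \(L_\gamma\) is a nonzero
polynomial of degree at most \(n\).

Apply Theorem~\ref{thm:descent} with \(q=1\) and \(S=\C\). It shows that \(f\)
satisfies a linear equation with constant coefficients. Thus
\(f=\sum_\mu p_\mu(z)e^{\mu z}\) is an exponential sum.

It remains to locate the \(\mu\) and to bound the degrees of the \(p_\mu\).
Choose an \(\R\)-linear map \(v\colon\C\to\R\) that is injective on \(E\). Let
it be largest on \(E\) at \(\gamma_+\) and smallest at \(\gamma_-\). The
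coefficient of \(e^{(\mu+\gamma_+)z}\) in \eqref{eq:constant} gives
\begin{equation}\label{eq:frequencies}
 L_{\gamma_+}(\partial+\mu)p_\mu
 =-\sum_{\gamma\ne\gamma_+}
 L_\gamma(\partial+\mu+\gamma_+-\gamma)\,p_{\mu+\gamma_+-\gamma}.
\end{equation}
If \(p_\mu\ne0\), then either \(L_{\gamma_+}(\mu)=0\) or some
\(p_{\mu+\gamma_+-\gamma}\) is nonzero. Each frequency of \(f\) thus has the
form
\[
 \mu=\xi-\sum_{\gamma\ne\gamma_+}m_\gamma(\gamma_+-\gamma),\qquad
 L_{\gamma_+}(\xi)=0,\quad m_\gamma\in\Z_{\ge0}.
\]
In the same way, a frequency of \(f\) with the least value of \(v\) is a root
of \(L_{\gamma_-}\). This bounds \(v(\mu)\) from below. Since
\(v(\gamma_+-\gamma)>0\), only finitely many \(\mu\) remain, and they are
determined by \eqref{eq:constant}.

Finally, on polynomials of sufficient degree the operator
\(L_{\gamma_+}(\partial+\mu)\) lowers the degree by exactly the multiplicity of
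\(\mu\) as a root of \(L_{\gamma_+}\), and it annihilates those of smaller
degree. Downward induction on \(v(\mu)\) in \eqref{eq:frequencies} shows that
\(\deg p_\mu\) is less than the number of roots \(\xi\) of \(L_{\gamma_+}\) with
\(v(\xi)\ge v(\mu)\), counted with multiplicity. In particular
\(\deg p_\mu<n\).
\end{proof}

\section{Equations of second order}\label{sec:second}

For a monic equation of any order, Lemma~\ref{lem:fuchs} shows that a slowly
growing solution forces the equation to be reducible.

\begin{proposition}\label{prop:reducible}
Let \eqref{eq:general} be monic, and let \(q\ge1\) be the largest order of its
coefficients. If a solution \(f\not\equiv0\) satisfies
\(|f(z)|\le\exp(C|z|^q)\) in a sector of opening greater than \(\pi/q\), then
\(f\) solves an equation of the form \eqref{eq:general} of order less than
\(n\).
\end{proposition}

\begin{proof}
Take \(S\) and \(\Gamma\) as in the proof of Theorem~\ref{thm:main}. If the
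least order \(d\) in \eqref{eq:minimal} were \(n\), we would have
\(b_i=-A_i\). By Lemma~\ref{lem:fuchs}, each \(\gamma\in\supp A_i\) would
satisfy \(v(\gamma)\le0\) and \(-v(\gamma)\le0\), and hence \(\gamma=0\). All
the \(A_i\) would then have order less than \(q\), a contradiction. Thus
\(d<n\), and we clear denominators in \eqref{eq:minimal}.
\end{proof}

We also need two results of Li on exponential polynomial solutions
\(f\not\equiv0\) of \eqref{eq:second}, where \(A\) and \(B\) are exponential
polynomials. First, any two exponents of \(f\) differ by a polynomial of
degree at most one, and \(f\) has \(O(r)\) zeros in \(|z|\le r\)
\cite[Theorem~1.1]{li-torus}. Second, if \(f\) and \(A\) are transcendental
and \(T(r,B)=o(T(r,A))\), then \(\rho(A)=1\) \cite[Corollary~1.2]{li-torus}.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
If \(f\) is an exponential polynomial, the first of these results gives
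\(\lambda(f)\le1\le q\). If all multipliers have degree less than \(q\), then
\(\lambda(f)\le\rho(f)\le q\) by Lemma~\ref{lem:type}. It remains to prove
that \(f\) is an exponential polynomial when \(\lambda(f)\le q\).

Write \(f=e^Qg\), where \(Q\) is a polynomial and \(\rho(g)\le q\). Then
\[
 g''+(A+2Q')g'+(B+Q'A+Q''+Q'^2)g=0 .
\]
The larger of the orders of these two coefficients is still \(q\). By
Lemma~\ref{lem:type} and Proposition~\ref{prop:reducible}, \(g\) solves a
first-order equation. Thus \(u=f'/f\) is a quotient of exponential
polynomials, and it satisfies
\begin{equation}\label{eq:riccati}
 u'+u^2+Au+B=0 .
\end{equation}

Let \(\Delta\) be the additive group generated by the exponents of \(A\), of
\(B\), and of a numerator and a denominator of \(u\). The ring \(R_0\) of
exponential polynomials with exponents in \(\Delta\) is a ring of Laurent
polynomials over \(\C[z]\). It has unique factorization and is closed under
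differentiation. No irreducible \(p\in R_0\) divides \(p'\). Otherwise
\(p'/p\) would be entire, so \(p\) would have no zeros. By Hadamard's theorem
it would be the exponential of a polynomial, and hence a unit of \(R_0\).

Suppose that \(u=c/p^s\), where \(p\) is irreducible, \(s\ge1\), and \(c\) is a
unit of the localization of \(R_0\) at \(p\). The orders of the poles of \(u'\)
and \(u^2\) at \(p\) are \(s+1\) and \(2s\), while \(Au+B\) has a pole of order
at most \(s\). Equation \eqref{eq:riccati} forces \(s=1\) and
\(c^2\equiv cp'\pmod p\). Thus \(c\equiv p'\pmod p\), and \(u-p'/p\) has no
pole at \(p\).

Let \(P\) be the product of the irreducible factors of the reduced denominator
of \(u\), each taken once. We have shown that \(a=u-P'/P\) lies in \(R_0\).
Therefore \(f=Pe^G\), where \(G\) is a primitive of the entire function \(a\).
The entire function \(e^G=f/P\) has finite order, so \(G\) is a polynomial.
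Hence \(f\) is an exponential polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
Let \(f\not\equiv0\) be a solution of finite order with \(\lambda(f)\le q\). By
Theorem~\ref{thm:second} it is an exponential polynomial, so
\(\lambda(f)\le1\) by the first result of Li.

Suppose also that \(q\ge2\), \(B\not\equiv0\) and \(\rho(B)<\rho(A)\). Since
\(T(r,A)\) is comparable to \(r^q\) (see \cite[Sect.~2]{dual}), we have
\(T(r,B)=o(T(r,A))\). The second result of Li shows that \(f\) is a
polynomial. Then \(Af'=-f''-Bf\) has order less than \(q\), so \(f'\equiv0\)
and \(Bf\equiv0\), a contradiction. This proves the second assertion. The
third follows from it and Lemma~\ref{lem:type}.
\end{proof}

\end{document}
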